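\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\rp}{Re}
\DeclareMathOperator{\ip}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}

\title{Removable and Persistent Zeros of Maps to the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58K60; Secondary 14B07, 14P10, 14P25, 41A29, 57R45}

\keywords{Isolated zero; real analytic map; nonvanishing approximation;
deformation of real singularities}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
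\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let $f:\re^n\to\re^q$ have an isolated zero, with no topological
obstruction to its removal.  Coffman and Lebl asked whether the zero
can be removed instantly by a homotopy as regular as $f$.  For maps to
the plane there is no topological obstruction when $n\ge3$, and we show
that the answer nevertheless depends on $n$.  If $n=3$, every isolated
zero of a real analytic map can be removed by adding a polynomial in
$(x,t)$.  For every $n\ge5$ there is a polynomial map, and for $n=4$ a
smooth map, with an isolated zero that survives every $\cc^d$-small
perturbation, for some finite $d$.  Together with further examples,
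this answers the real analytic and polynomial versions of the question
for all $n\ne q$ except $(n,q)=(4,2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An isolated zero of a continuous map $\ff:\re^n\to\re^q$ is called
locally inessential if $\ff$ maps a small sphere around it
null-homotopically into $\re^q\setminus\{0\}$.  Coffman and Lebl
(\cite{cl}) proved that these are exactly the zeros that can be removed
by a continuous homotopy $F(x,t)$, which equals $\ff$ at $t=0$ and has
no nearby zeros for $t\ne0$.  Their main question (\cite{cl} Question
4.3) is whether $F$ can be chosen smooth, real analytic, or polynomial
when $\ff$ is.  For vector fields, where $q=n$, problems of this kind go
back to \cite{st}, \cite{anker}, and \cite{dancer}.  We consider
$q\ne n$, and mainly maps to the plane.

When $q=2$ and $n\ge3$, every isolated zero is locally inessential.
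For real analytic $\ff$, the best previous result we know of is
\cite{cl} Theorem 5.1, which gives a H\"older continuous $F$ that is
real analytic except at one point.  The case $n=3$, of two implicit
surfaces in space with a single common point, is singled out in
\cite{cl}, where a polynomial homotopy is found for one such pair.

Our two main results show that the answer changes with $n$.  Theorem
\ref{thm:three} says that for $n=3$, \emph{every} isolated zero of a
real analytic map is removed by a homotopy $F=\ff+P$, with $P(x,t)$ a
polynomial.  The same holds for smooth maps satisfying a \L ojasiewicz
inequality.  Theorem \ref{thm:main} says that for every $n\ge5$ there
is a polynomial map $\re^n\to\re^2$, and for $n=4$ a smooth map, whose
isolated zero is removed by \emph{no} smooth homotopy.  More is true:
for some finite $d$, every map that is $\cc^d$-close to it has a zero.
Such a map is a complex valued function that is a uniform limit of
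nonvanishing functions, but not a $\cc^d$ limit of them.

The positive result, in Section \ref{sec:three}, rests on a division of
the complex curve $\{f_1=f_2=0\}$ into two conjugate halves.  Duality
between the halves produces a nonnegative function $w_1f_1+w_2f_2$ for
which $(w_1,w_2)$ vanishes to lower order than $\ff$ along a given line.
Moving $\ff$ in the direction $(w_1,w_2)$ lowers its order and creates
no zeros.

The negative result takes Sections \ref{sec:rescale}--\ref{sec:main}.
The leading term of $f_1$ defines a cone that crosses itself.  The
signs of $f_2$ dictate how a nonvanishing perturbation may open each
crossing, and we arrange a pattern of signs that no rational function
on the double locus can follow.  So the crossings must stay closed.
The cone is chosen so that translations are its only deformations by
lower order terms that keep them closed, and a translation does not
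remove the zero.

Section \ref{sec:examples} gives polynomial counterexamples for all
$n>q\ge3$.  The outcome is Corollary \ref{cor:class}: for $n\ne q$ and
$(n,q)\ne(4,2)$, the real analytic and polynomial versions of the
question have a positive answer exactly when $q=1$, $n<q$, or
$(n,q)=(3,2)$.  For $(4,2)$ we settle only the smooth version.  We do
not consider the $\cc^1$ version of the question.

\section{Notation}\label{sec:notation}

All questions are local, so maps are defined near the origin of
$\re^n$, and the isolated zero is always the origin.

\begin{notation}
  The open and closed balls of radius $R$ about $0\in\re^n$ are
  $B^n(R)$ and $\overline B^n(R)$, and $S^{n-1}$ is the unit sphere.
  We identify $\ff=(f_1,f_2)$ with $f_1+if_2$.  A \underline{form} is a
  homogeneous polynomial, and $\partial_c$ is the derivative in the
  direction $c$.  Complex projective space is $\pp^N$, the real locus
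  of $Z\subseteq\pp^N$ is $Z(\re)$, and ``general'' means outside a
  proper Zariski closed subset.
\end{notation}

\begin{defn}\label{def:remove}
  Let $\ff$ be a map to $\re^q$ with an isolated zero at $0\in\re^n$.
  A \underline{removing homotopy} is a continuous map
  $F:B^n(\rho)\times(-1,1)\to\re^q$, for some $\rho>0$, such that
  $F(x,0)=\ff(x)$ and $F(x,t)\ne0$ whenever $t\ne0$.
\end{defn}

\begin{defn}\label{def:persist}
  An isolated zero of a $\cc^r$ map $\ff$ is
  \underline{$\cc^r$-persistent} if, for every sufficiently small
  $R>0$, the map $\ff$ is not a limit in $\cc^r(\overline B^n(R))$ of
  nonvanishing maps.
\end{defn}

\begin{rem}
  A $\cc^r$-persistent zero has no removing homotopy of class $\cc^r$,
  since the maps $F(\cdot,t)$ would be nonvanishing approximations.
\end{rem}

We use standard commutative algebra from \cite{eis} and semialgebraic
geometry from \cite{bcr}.  We also need the General Projection Theorem
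and Franchetta's Theorem (\cite{mp} Theorems 8 and 5; see also
\cite{cf} \S2), in the following form.

\begin{prop}\label{prop:gpt}
  Let $Y$ be a smooth irreducible projective surface spanning $\pp^m$,
  $m\ge6$.  A general linear projection maps $Y$ finitely and
  birationally onto a surface in $\pp^3$ whose singular locus is an
  irreducible curve.  In suitable local coordinates the image has the
  equation $\xi_1\xi_2=0$ at each point of this curve, except for
  finitely many triple points $\xi_1\xi_2\xi_3=0$ and pinch points
  $\xi_1^2-\xi_2^2\xi_3=0$. \qed
\end{prop}

\section{Maps from three-space to the plane}\label{sec:three}

For a germ $w$ at $0\in\re^3$, let $\ord w$ be the order of vanishing
of $w(0,0,x_3)$ at $x_3=0$.  The Theorem is proved by induction on this
order.  The inductive step is Lemma \ref{lem:key}, which follows the
main Proof.

\begin{thm}\label{thm:three}
  Let $L\ge1$ be an integer, and let $\ff$ be a $\cc^L$ map from a
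  neighborhood of $0\in\re^3$ to $\re^2$, with $\ff(0)=0$ and
  \begin{equation}\label{eq:loj}
    |\ff(x)|\ge c\|x\|^L
  \end{equation}
  for some $c>0$.  Then there is a polynomial map $P(x,t)$, of degree
  less than $L$ in $x$, such that $\ff+P$ is a removing homotopy.

  In particular, every isolated zero of a real analytic, respectively
  polynomial, map $\re^3\to\re^2$ has a real analytic, respectively
  polynomial, removing homotopy.
\end{thm}
\begin{proof}
  A real analytic map with an isolated zero satisfies (\ref{eq:loj}) by
  the \L ojasiewicz inequality (\cite{bm}), so only the first claim
  needs proof.  Let $T$ be the Taylor polynomial of $\ff$ of degree
  $L$.  On a small closed ball $K$ about $0$ we have
  $|T|\ge\frac c2\|x\|^L$ and $|\ff-T|\le\frac12|T|$.  In particular
  $\ord T\le L$.  Let $\Sigma$ be the semialgebraic set of complex
  polynomials $p$ of degree less than $L$ such that
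  $$|T+p|>\tfrac12|T|\quad\mbox{at every point of }K.$$
  For $p\in\Sigma$, the map $\ff+p$ has no zero in $K$.

  Step 1.  (The closure of $\Sigma$ contains $0$)  Put $T_0=T$.
  Suppose that $T_j$ is a polynomial with $|T_j|\ge\frac12|T|$ on $K$
  and $1\le\ord T_j\le L$.  By Lemma \ref{lem:key} there is a real
  analytic germ $w$ with $\rp(w\overline{T_j})\ge0$ and
  $\ord w<\ord T_j$.  Let $v$ be its Taylor polynomial of degree $L-1$.
  Then $\ord v=\ord w$, and $|v-w|=O(\|x\|^L)=O(|T_j|)$.  So
  $\rp(v\overline{T_j})\ge-C|T_j|^2$ near $0$, and after increasing $C$
  this holds on all of $K$.  For $\epsilon>0$, the polynomial
  $T_{j+1}=T_j+\epsilon v$ therefore satisfies
  $$|T_{j+1}|\ge(1-C\epsilon)|T_j|\ \mbox{ on }K,\qquad
  \ord T_{j+1}<\ord T_j.$$
  Take each $\epsilon$ sufficiently small.  After at most $L$ steps we
  reach $T+p$, with $p$ as small as we please, $p(0)\ne0$, and
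  $|T+p|\ge\frac34|T|$ on $K$.  Then $p\in\Sigma$.

  Step 2.  (A polynomial path)  By the Nash curve selection lemma
  (\cite{bcr} \S8.1), there is a real analytic, semialgebraic path
  $p_s$ with $p_0=0$ and $p_s\in\Sigma$ for small $s>0$.  The minimum
  over $K$ of $|T+p_s|-\frac12|T|$ is a positive semialgebraic function
  of $s$, so for some integer $M$ it is at least $s^M$ for small $s>0$.
  Hence the Taylor polynomial $\tilde p_s$ of $p_s$, of degree $M$ in
  $s$, also lies in $\Sigma$ for $s$ in some interval $(0,s_0]$.  Take
  $P(x,t)=\tilde p_{s_0t^2}(x)$.
\end{proof}

\begin{rem}
  Let $\chi$ be a smooth cutoff function supported in $K$ and equal to
  $1$ near $0$.  For small $\epsilon>0$, the map
  $\ff(x)+\chi(x)P(x,\epsilon t)$ removes the zero, creates no others,
  and leaves $\ff$ unchanged outside $K$.
\end{rem}

\begin{lem}\label{lem:key}
  Let $\ff$ be a complex valued real analytic germ with an isolated
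  zero at $0\in\re^3$.  Then there is a complex valued real analytic
  germ $w$ with $\rp(w\bar\ff)\ge0$ and $\ord w<\ord\ff$.
\end{lem}
\begin{proof}
  Let $m=\ord\ff$, which is finite.  After multiplying $\ff$ by a
  nonzero constant, we may assume $\ord f_1=m$.

  Case 1.  Suppose $f_1$ and $f_2$ have a common nonunit factor $h$ in
  the ring $\re\{x\}$ of convergent series.  Then $h$ has no zero in a
  punctured ball, so we may assume $h\ge0$, and $w=\ff/h$ has both
  properties.

  Case 2.  Otherwise $f_1,f_2$ is a regular sequence in $\re\{x\}$, and
  so also in $\oo=\co\{x\}$.  A bar denotes conjugation of the
  coefficients of a series, which at real points is conjugation of its
  values.

  Step 1.  (Halving the curve)  The ideal $I=(f_1,f_2)\subseteq\oo$ is
  unmixed, so its associated primes are the ideals of the branches of a
  complex curve.  No branch is invariant under conjugation.  Indeed,
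  conjugation would lift to an antiholomorphic involution of its
  normalization $(\co,0)$.  Such an involution fixes a real curve,
  whose image would consist of real zeros of $\ff$.  Choose one branch
  from each conjugate pair, and let $\mathfrak a$ be the intersection
  of the corresponding primary components of $I$.  Then
  \begin{equation}\label{eq:link}
    I=\mathfrak a\cap\bar{\mathfrak a},\qquad
    (I:\mathfrak a)=\bar{\mathfrak a}.
  \end{equation}

  Step 2.  (A free module)  Let $A=\oo/(f_1)$ and
  $A_0=\co\{x_1,x_2\}$.  By the Weierstrass Division Theorem, $A$ is
  free over $A_0$ with basis $1,x_3,\ldots,x_3^{m-1}$.  Let
  $E=\mathfrak aA$, an ideal containing the non-zerodivisor $f_2$.  The
  module $A/E=\oo/\mathfrak a$ has positive depth, and $A_0$ is regular
  of dimension two.  By the Auslander--Buchsbaum formula, $A/E$ has
  projective dimension at most one over $A_0$.  So $E$ is a nonzero
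  free $A_0$-module.

  Step 3.  (Duality)  For $a,b\in E$, the product $a\bar b$ lies in
  $f_2A$, so $a\bar b/f_2$ is a well-defined element of $A$.  Every
  $A$-linear map $\lambda:E\to A$ has the form $a\mapsto a\bar b/f_2$.
  This is because $f_2\lambda(a)=a\lambda(f_2)$ for all $a\in E$, which
  gives $\lambda(f_2)\in\bar E$ by (\ref{eq:link}).

  Let $\tau:A\to A_0$ be the coefficient of $x_3^{m-1}$.  The matrix
  $(\tau(x_3^{i+j}))_{0\le i,j<m}$ has ones on the antidiagonal and
  zeros above it.  So $\tau$ is a basis of the $A$-module
  $\Hom_{A_0}(A,A_0)$, and every $A_0$-linear map $E\to A_0$ is
  $\tau\circ\lambda$ for some $A$-linear $\lambda:E\to A$.  By Step 2,
  one of these maps takes the value $1$.  Hence the sesquilinear form
  $$(a,b)\longmapsto\tau(a\bar b/f_2)(0)$$
  on the complex vector space $E$ is not zero.  By polarization, it is
  nonzero at some pair $(a,a)$.

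  Lift this $a$ to $\mathfrak a$ and write $a\bar a=w_1f_1+w_2f_2$.  By
  taking real parts, we may assume $w_1,w_2\in\re\{x\}$.  Then
  $w=w_1+iw_2$ satisfies $\rp(w\bar\ff)=|a|^2\ge0$.  Since
  $A/(x_1,x_2)A=\co\{x_3\}/(x_3^m)$, the nonzero number $\tau(w_2)(0)$
  is the coefficient of $x_3^{m-1}$ in $w_2(0,0,x_3)$.  So $\ord w<m$.
\end{proof}

\begin{rem}
  The hypothesis $n=3$ is essential to Step 2.  The duality
  (\ref{eq:link}) is that of linkage (\cite{ps}).  Splitting a divisor
  without real points into conjugate halves, in order to get a
  unimodular form on an ideal, is a known method for constructing
  determinantal representations of hyperbolic polynomials; see
  \cite{hanselka} and its references.  For homogeneous $\ff$, the Lemma
  is close to the degree bounds for sums of squares that originate in
  Hilbert's work on ternary forms (see \cite{bsv}).
\end{rem}

\section{Rescaling a nonvanishing approximation}\label{sec:rescale}

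In this Section, $g$ is a real form of degree $d\ge2$ on $\re^n$.  We
show that nonvanishing approximations of maps whose first component
starts with $g$, or with a form near $g$, give rise to a polynomial
deformation of $g$ that respects the signs of the second component.

\begin{notation}\label{not:sign}
  A \underline{regular zero} of $g$ is a point $a\in\re^n$ with
  $g(a)=0$ and $\nabla g(a)\ne0$.  For each regular zero in the shell
  $\{1<\|x\|<2\}$, fix a closed solid cylinder $C_a$ in the shell, with
  center $a$ and axis parallel to $\nabla g(a)$.  Call a $\cc^1$
  function $p$ \underline{adapted} to $C_a$ if its derivative in the
  direction $\nabla g(a)$ is positive on $C_a$, and $p$ is negative on
  one flat face and positive on the other.  We choose $C_a$ so that $g$
  is adapted.

  The zero set in $C_a$ of an adapted function $p$ is a graph over a
  disk.  If $h$ is continuous and $(p,h)$ has no zero in $C_a$, then
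  $h$ has a constant sign on this graph, denoted $\sg_a(p,h)$.  It is
  constant in continuous families of such pairs.

  Let $\ff=(f_1,f_2)$ be smooth with an isolated zero, and suppose the
  degree $d$ Taylor polynomial of $f_1$ is a form of degree $d$ adapted
  to $C_a$.  Then $\sg_a[\ff]$ denotes the sign of the pair
  $(r^{-d}f_1(rx),f_2(rx))$ for all small $r>0$.
\end{notation}

\begin{defn}\label{def:def}
  A \underline{deformation} of $g$ is a polynomial
  $$G(x,t)=g(x)+tu_1(x)+\cdots+t^du_d(x),$$
  where $u_j$ is a real form of degree $d-j$.  It is
  \underline{trivial} if $G(x,t)=g(x+tc)$ for some $c\in\re^n$.  It
  \underline{joins} two regular zeros $a$, $b$ in the shell if, for
  every small $t>0$, there is a path in
  $$\{x\in B^n(2):G(x,t)=0,\ \nabla_xG(x,t)\ne0\}$$
  whose endpoints tend to $a$ and $b$ as $t\to0$.
\end{defn}

\begin{prop}\label{prop:rescale}
  Suppose $\partial_cg\not\equiv0$ for every nonzero $c\in\re^n$.  Let
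  $\ff^\nu$, $\nu=1,2,\ldots$, be smooth maps to $\re^2$ with isolated
  zeros, none of which is $\cc^d$-persistent.  Suppose that the degree
  $d$ Taylor polynomial of $f_1^\nu$ is a form $g^\nu$ of degree $d$,
  and $g^\nu\to g$.  Then, after passing to a subsequence, there is a
  nontrivial deformation $G$ of $g$ with this property: whenever $G$
  joins $a$ and $b$,
  $$\sg_a[\ff^\nu]=\sg_b[\ff^\nu]\quad\mbox{for all large }\nu.$$
\end{prop}
\begin{proof}
  Step 1.  (Approximations on a fixed ball)  Choose $r_\nu>0$ so that
  on $\overline B^n(3r_\nu)$, the map $\ff^\nu$ vanishes only at $0$
  and is a $\cc^d$ limit of nonvanishing maps.  Shrink $r_\nu$ so that
  for all $r\le r_\nu$, the function $r^{-d}f_1^\nu(rx)$ is within
  $1/\nu$ of $g^\nu$ in $\cc^d(\overline B^n(3))$.  Choose a smooth
  nonvanishing map $(p_\nu,h_\nu)$ on $\overline B^n(3)$ within $1/\nu$
  of $(r_\nu^{-d}f_1^\nu(r_\nu x),f_2^\nu(r_\nu x))$ in $\cc^d$, and so
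  close to it that the linear homotopy between them has no zero in the
  shell.  By Sard's Theorem we may assume that $0$ is a regular value
  of $p_\nu$.  Then $p_\nu\to g$ in $\cc^d$, and for each regular zero
  $a$ in the shell,
  \begin{equation}\label{eq:sg}
    \sg_a(p_\nu,h_\nu)=\sg_a[\ff^\nu]\quad\mbox{for all large }\nu.
  \end{equation}

  Step 2.  (Choice of center and scale)  For a $\cc^d$ function $p$,
  define
  $$\mu(p,c)=\max_{|\alpha|<d}|\partial^\alpha p(c)|^{1/(d-|\alpha|)}.$$
  If $\mu(g,c)=0$, then $g(c+x)=g(x)$, so $\partial_cg\equiv0$ and
  $c=0$.  Let $\rho_\nu$ be the minimum of $\mu(p_\nu,\cdot)$ on
  $\overline B^n(1)$, attained at $c_\nu$.  It is positive, because $0$
  is a regular value of $p_\nu$.  Since
  $\mu(p_\nu,\cdot)\to\mu(g,\cdot)$ uniformly, we have $\rho_\nu\to0$
  and $c_\nu\to0$.  The deformations
  $$G_\nu(x,t)=g(x)+\sum_{|\alpha|<d}
  \frac{\partial^\alpha p_\nu(c_\nu)}{\alpha!\,\rho_\nu^{d-|\alpha|}}\,
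  t^{d-|\alpha|}x^\alpha$$
  have bounded coefficients, so a subsequence converges to a
  deformation $G$.

  For $0<r\le1$ and $x\in\overline B^n(2)$, put
  $$p_{\nu,r}(x)=r^{-d}p_\nu(c_\nu+rx),\qquad
  h_{\nu,r}(x)=h_\nu(c_\nu+rx).$$
  The derivatives of $p_{\nu,r}-G_\nu(\cdot,\rho_\nu/r)$ of order less
  than $d$ vanish at $0$.  Those of order $d$ are values of derivatives
  of $p_\nu-g$.  So, as $\nu\to\infty$,
  \begin{equation}\label{eq:conv}
    p_{\nu,r}-G(\cdot,\rho_\nu/r)\to0\ \mbox{ in }\cc^d(\overline B^n(2)),
    \ \mbox{ uniformly for }\rho_\nu\le r\le1.
  \end{equation}
  Suppose $G(x,t)=g(x+tc)$.  Fix $t\in(0,1)$ with $\|tc\|<1$, and take
  $r=\rho_\nu/t$.  For large $\nu$, the minimality of $\rho_\nu$ gives
  $$\mu(p_{\nu,r},-tc)=\mu(p_\nu,c_\nu-\rho_\nu c)/r\ge t.$$
  By (\ref{eq:conv}) the left side tends to $\mu(g,0)=0$.  This
  contradiction shows that $G$ is nontrivial.

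  Step 3.  (Signs)  Suppose $G$ joins $a$ and $b$.  Fix $t_0\in(0,1)$
  so small that $G(\cdot,t)$ is adapted to $C_a$ and $C_b$ for
  $0\le t\le t_0$, and the joining path at time $t_0$ has its endpoints
  in their interiors.  For large $\nu$, the translates
  $p_\nu(x+\tau c_\nu)$, $0\le\tau\le1$, are adapted to both cylinders.
  By (\ref{eq:conv}), so are the functions $p_{\nu,r}$ for
  $\rho_\nu/t_0\le r\le1$.  Hence for $r=\rho_\nu/t_0$, the pair
  $(p_{\nu,r},h_{\nu,r})$ has the same signs at $a$ and $b$ as
  $(p_\nu,h_\nu)$.

  For this $r$, we have $p_{\nu,r}\to G(\cdot,t_0)$ in $\cc^1$.  By the
  Implicit Function Theorem, for large $\nu$ a small displacement along
  $\nabla_xG$ moves the joining path into the zero set of $p_{\nu,r}$.
  The function $h_{\nu,r}$ has no zero on the displaced path, which
  runs from $C_a$ to $C_b$.  So the two signs agree, and (\ref{eq:sg})
  completes the Proof.
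\end{proof}

\section{Rigid cones with a double locus}\label{sec:rigid}

The form $g$ will be the equation of the image of a hypersurface of low
degree under a map of high degree.

\begin{notation}\label{not:phi}
  Let $N=n-1\ge3$.  Let $Q(y_0,\ldots,y_N)$ be a nonzero real form of
  degree $8$, with zero scheme $Z\subseteq\pp^N$.  Let
  $\phi=(\phi_0,\ldots,\phi_N)$ consist of real forms of degree $k>8$
  with no common zero in $\pp^N$.  We write $\phi$ for both of the
  finite maps $\co^n\to\co^n$ and $\pp^N\to\pp^N$, and
  $x=(x_0,\ldots,x_N)$ for the coordinates on the target.

  With $x_i$ acting as $\phi_i$, the ring $\re[y]$ is a free graded
  $\re[x]$-module.  Its direct summands $E_j$, $j\in{\mathbb Z}/k$,
  spanned by the forms of degree congruent to $j$, are also free.  They
  all have the same rank, since multiplication by a form embeds each in
  any other.  So multiplication by $Q$ from $E_{-8}$ to $E_0$ is given
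  by a square matrix of real forms in $x$.  This matrix depends
  linearly on $Q$ and presents the sheaf $\phi_*\oo_Z$.  Denote its
  determinant by $g_Q$.
\end{notation}

The form $g_Q$ depends continuously on $Q$ and vanishes exactly on
$\phi(Z)$.  If $Z$ is reduced and irreducible and is mapped
birationally, then $g_Q$ is the reduced equation of $\phi(Z)$.  Its
degree is the even number $d=8k^{N-1}$.  At a regular zero $a$ of $g_Q$
the matrix has corank one, so exactly one point of $Z$ lies over $[a]$,
and this point is real.

\begin{defn}\label{def:ord}
  The pair $(Q,\phi)$ is \underline{ordinary} if the following hold,
  with $g=g_Q$:
  \begin{enumerate}[\rm (i)]
    \item The singular locus of $Z$ has codimension at least $3$ in
      $Z$, and $Z\to\phi(Z)$ is birational.
    \item The singular locus of the cone $\{g=0\}\subseteq\co^n$ has
      exactly one irreducible component $D$ of dimension $n-2$.  Near a
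      general point of $D$, the cone consists of two transverse sheets,
      which come from smooth points of $Z$ where $\phi|_Z$ is an
      immersion.
    \item The set of smooth points of $Z$ where $\phi|_Z$ is not an
      immersion has codimension at least $2$ in $Z$.  Each of its
      components of codimension $2$ contains a point $[y]$ such that
      $\phi(y)$ is a \underline{pinch point}.  This means a point of
      $D$ at which the restriction of $g$ to some $3$-dimensional
      affine subspace is $\xi_1^2-\xi_2^2\xi_3$ in local coordinates.
  \end{enumerate}
\end{defn}

\begin{lem}\label{lem:general}
  Suppose either that $Z$ is smooth and $W$ is the space of all forms
  of degree $k$; or that $N\ge4$, $Z$ has only finitely many singular
  points, and $W$ is the space of forms of degree $k$ with equal values
  at two given linearly independent real vectors.  Then $(Q,\phi)$ is
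  ordinary for general real $\phi\in W^n$.
\end{lem}
\begin{proof}
  The linear system $W$ has no base points, so a general $\phi$ has no
  common zero.  Also, $W$ separates points and tangent vectors away
  from the two given points.  By Bertini's Theorem,
  $Y=Z\cap\{\phi_4=\cdots=\phi_N=0\}$ is a smooth irreducible surface
  missing those points.  So $W$ embeds $Y$, with a span of dimension at
  least $6$, and $(\phi_0,\ldots,\phi_3)$ is a general projection of
  it.  Proposition \ref{prop:gpt} applies to this projection.

  The composite of a general $\phi$ with a general linear map is again
  general.  So the same description holds for
  $Z\cap\phi^{-1}(\Lambda)\to\phi(Z)\cap\Lambda$, where
  $\Lambda\subseteq\pp^N$ is a general $3$-plane.  Such a plane is
  transverse to $\phi|_Z$, so the kernel of the differential of
  $\phi|_Z$ is not changed by restriction to this surface.  It also
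  meets any given subvariety of codimension at most $3$ in $\pp^N$ in
  general points and in the expected dimension.  The normalization of a
  surface as in Proposition \ref{prop:gpt} is an immersion except over
  the pinch points.  Properties (i)--(iii) follow.
\end{proof}

\begin{notation}\label{not:kappa}
  Let $(Q,\phi)$ be ordinary, and let $G$ be a deformation of $g=g_Q$.
  Fix a real $2$-plane $\Pi\subseteq\re^n$ such that the Hessian
  determinant of $g$ along $\Pi$ is not identically zero on $D$.  Fix a
  real form $\Delta$, divisible by this determinant and not identically
  zero on $D$, such that every point of
  $D^\circ=D\setminus\{\Delta=0\}$ is as in Property (ii).

  For $p\in D^\circ$ and small $t$, the restriction of $G(\cdot,t)$ to
  the complexified plane $p+\Pi$ has a unique critical point near $p$.
  Denote its critical value by
  $$\kappa(p,t)=\sum_{j\ge1}\kappa_j(p)t^j.$$
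  Solving for the critical point as a power series in $t$ shows that
  each $\kappa_j$ is a real form divided by a power of $\Delta$.  It is
  homogeneous of degree $d-j$.
\end{notation}

The function $\kappa$ measures how far $G$ opens the crossing at $p$.

\begin{prop}\label{prop:rigid}
  Let $(Q,\phi)$ be ordinary.  If every $\kappa_j$ vanishes identically
  on $D^\circ$, then $G$ is trivial.
\end{prop}
\begin{proof}
  Step 1.  (Local triviality)  We claim that, in the ring of
  holomorphic germs at $(p,0)\in\co^{n+1}$,
  \begin{equation}\label{eq:triv}
    \partial_tG\in(\partial_{x_0}G,\ldots,\partial_{x_N}G)
  \end{equation}
  whenever $p$ is a smooth point of $\{g=0\}$, a point of $D^\circ$, or
  a pinch point.  At a smooth point this is clear.

  At a point of $D^\circ$, the plane $\Pi$ is transverse to $D$.  Since
  $\kappa\equiv0$, the Morse Lemma with parameters gives
  $G=\xi_1\xi_2$, where $\xi_1$ and $\xi_2$ have independent
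  differentials in $x$.  This implies (\ref{eq:triv}).  It also shows
  that the singular locus of $\{G=0\}$ has codimension $2$ in
  $\co^{n+1}$ at $(p,0)$.

  At a pinch point, extend $\xi_1,\xi_2,\xi_3$ to local coordinates on
  $\co^n$ in which the affine subspace is a coordinate subspace.  The
  Morse Lemma in the variable $\xi_1$ gives $G=\xi^2-R$, where
  $\partial\xi/\partial\xi_1\ne0$ and $R$ is independent of $\xi_1$.
  On the subspace, at $t=0$, we have $R=\xi_2^2\xi_3$.  If the germ $R$
  were reduced, the singular locus of $\{G=0\}$ would have codimension
  at least $3$ in $\co^{n+1}$ near $(p,0)$.  This is impossible, because
  $D^\circ$ is dense in $D$.  So $R=\alpha^2\beta$ with $\alpha$ a
  nonunit.  The restrictions of $\alpha$ and $\beta$ must be $\xi_2$ and
  $\xi_3$, up to units.  Hence $\xi,\alpha,\beta$ have independent
  differentials in $x$, and some holomorphic vector field
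  $\partial_t+\sum v_i\partial_{x_i}$ annihilates all three.  It
  annihilates $G$, which proves (\ref{eq:triv}).

  Step 2.  (The first nonzero term)  Replacing $G(x,t)$ by $G(x+tc,t)$
  preserves (\ref{eq:triv}) and adds $\partial_cg$ to $u_1$.  So we may
  assume that $u_1$ is either zero or not a linear combination of the
  partial derivatives $g_i=\partial_{x_i}g$.  We will show that then
  $G=g$.  If not, let $u=u_j$ be the first nonzero coefficient.  The
  coefficient of $t^{j-1}$ in (\ref{eq:triv}) gives
  \begin{equation}\label{eq:jac}
    u\in(g_0,\ldots,g_N)
  \end{equation}
  in the ring of holomorphic germs at each point $p$ listed in Step 1.

  Step 3.  (From local to global)  By Property (i), the ring
  $A=\co[y]/(Q)$ is a normal Cohen--Macaulay domain.  Consider the
  $(n+1)\times n$ matrix over $A$ with rows
  $d\phi_0,\ldots,d\phi_N,dQ$.  Let $I$ be the ideal generated by its
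  signed maximal minors $m_0,\ldots,m_{N+1}$.  By Euler's formula, the
  matrix has rank $n$ over every smooth point of $Z$ where $\phi|_Z$ is
  an immersion.  So $I$ is a proper ideal of height at least $2$, the
  largest possible value for a matrix of this size.  In a
  Cohen--Macaulay ring, such a determinantal ideal is unmixed of height
  $2$ (\cite{eis} Theorem 18.18).  By Properties (i) and (iii), every
  component of its zero set contains a point mapped to a pinch point.

  Write $g\circ\phi=QH$, where $H$ is a form of degree $kd-8$.
  Differentiating gives the relation
  $\sum(g_i\circ\phi)\,d\phi_i-H\,dQ=0$ over $A$.  Over the fraction
  field, the rows satisfy only one relation up to scale, so
  $$(g_0\circ\phi,\ldots,g_N\circ\phi,-H)
  =\delta\cdot(m_0,\ldots,m_{N+1})$$
  for a nonzero rational function $\delta$.  Put
  $\theta=(u\circ\phi)/\delta$.  If (\ref{eq:jac}) holds at $\phi(y)$,
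  then $\theta$ lies in the ideal generated by $I$ in the analytic
  local ring at $y$.  By faithful flatness, the same is true in the
  algebraic local ring.  Such points $y$ fill the complement of a set
  of codimension $2$, so $\theta\in A$ by normality.  They also meet
  every component of the zero set of $I$, so $\theta\in I$ by
  unmixedness.  Multiplying by $\delta$ gives
  $$u\circ\phi\in(g_0\circ\phi,\ldots,g_N\circ\phi,H)
  \quad\mbox{in the graded ring }A.$$

  Step 4.  (Degrees)  The element $u\circ\phi$ has degree $k(d-j)$.
  Each $g_i\circ\phi$ has degree $k(d-1)$, and $H$ has degree
  $kd-8>k(d-1)$.  So $(u-\sum c_ig_i)\circ\phi=0$ in $A$, for constants
  $c_i$ which are all zero if $j\ge2$.  A form of degree less than $d$
  that vanishes on $\phi(Z)$ is zero.  Hence $u=\sum c_ig_i$, contrary
  to the choice of $u$ in Step 2.
\end{proof}

\begin{rem}
  Proposition \ref{prop:rigid} is in the spirit of the rigidity
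  theorems for cones over sufficiently ample embeddings (\cite{schl}).
  Step 3 uses a form of the classical factorization of the Jacobian
  ideal into the conductor and the ramification ideal (\cite{piene}).
\end{rem}

\section{Isolated zeros from immersed hypersurfaces}\label{sec:build}

We now turn $g=g_Q$ into a map to the plane with an isolated zero.  The
idea is to replace the equation $\ell$ of each real sheet by
$\ell+i\epsilon$.  Some care is needed, because non-real points of $Z$
can have real images, and because we want a polynomial.

In this Section $(Q,\phi)$ need not be ordinary, but we assume that
$\phi:\pp^N\to\pp^N$ is a local isomorphism at every point of $Z(\re)$.
For $x\in S^{n-1}$, let $\mathcal R$ be the ring of germs at $x$ of
complex valued real analytic functions on the sphere.  We identify it
with the ring of holomorphic germs at $[x]\in\pp^N$.  The stalk of
$\phi_*\oo_Z$ is the direct sum of the local rings of $Z$ at the points
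over $[x]$, so it has the form
\begin{equation}\label{eq:stalk}
  \Bigl(\bigoplus_\alpha{\mathcal R}/(\ell_\alpha)\Bigr)\oplus E\oplus\bar E.
\end{equation}
Here $\alpha$ runs over the real points, $\ell_\alpha$ is a real local
equation of $Z$ transported by $\phi$, and $E$ comes from one point of
each conjugate pair.

The Fitting ideals $\Fitt_0\subseteq\Fitt_1\subseteq\cdots$ of a module
are generated by minors of any presentation matrix (\cite{eis}
\S20.2).  Using a block diagonal presentation, one sees that the ideal
$${\mathcal J}(E)=\sum_{j\ge0}\epsilon^j\Fitt_j(E)
\subseteq{\mathcal R}[\epsilon]$$
satisfies ${\mathcal J}(E\oplus E')={\mathcal J}(E){\mathcal J}(E')$.
In particular $\Fitt_0(E)$ is a factor of the principal ideal $(g)$.
So it is invertible, and hence has a single generator $k_0$.  This
gives
\begin{equation}\label{eq:factor}
  g=U\,|k_0|^2\prod_\alpha\ell_\alpha,\qquad U\mbox{ a real unit}.
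\end{equation}

\begin{defn}
  Suppose $Z$ is nonsingular at its real points, so that
  $$\{(z,x)\in Z(\re)\times S^{n-1}:\phi(z)=[x]\}\longrightarrow S^{n-1}$$
  is an immersed hypersurface.  A \underline{coorientation} is a
  continuous unit normal field $\nn(z,x)$ along it.  It is
  \underline{symmetric} if it is invariant under the antipodal map.  At
  a regular zero $a$ of $g$ there is only one sheet, and
  $\partial_\nn g(a)\ne0$ denotes the derivative of $g$ along the
  normal of that sheet at $a/\|a\|$.
\end{defn}

\begin{prop}\label{prop:build}
  For every coorientation there is a smooth map $\ff$ to $\re^2$, with
  an isolated zero at $0\in\re^n$, such that:
  \begin{itemize}
    \item the degree $d$ Taylor polynomial of $\ff$ is $(g,0)$, and
    \item each regular zero $a$ of $g$ has a conic neighborhood on
      which $f_2$ has the sign of $\partial_\nn g(a)$ near the origin.
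  \end{itemize}
  If the coorientation is symmetric, then $\ff$ can be chosen to be a
  polynomial map.
\end{prop}
\begin{proof}
  Let $e_{j\gamma}$ be finitely many real forms which generate, at each
  point of the sphere, the ideal $\Fitt_j(\phi_*\oo_Z)$.  We take
  $0\le j\le J$, where $J$ is large enough that $\Fitt_J$ is the unit
  ideal.  Replacing a form of odd degree by its products with
  $x_0,\ldots,x_N$, we may assume that all have even degree.  On
  $S^{n-1}\times[0,1]$, define
  $$\omega(x,\epsilon)=\sum_{j,\gamma}\epsilon^j|e_{j\gamma}(x)|,$$
  which is positive for $\epsilon>0$.  Increasing $J$ changes $\omega$
  by a bounded factor.

  Step 1.  (Local models)  Fix $x\in S^{n-1}$.  In (\ref{eq:stalk}),
  take $\ell_\alpha$ to be the signed distance in the sphere from the
  corresponding sheet, increasing in the direction $\nn$.  Choose
  generators of ${\mathcal J}(E)$ of the form $k_0$ and
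  $\epsilon^{j_\beta}k_\beta$, with $j_\beta\ge1$ and
  $k_\beta\in\mathcal R$.  Define
  $$\Lambda_x=U\cdot\Bigl(|k_0|^2+\sum_\beta\epsilon^{2j_\beta}|k_\beta|^2\Bigr)
  \prod_\alpha(\ell_\alpha+i\epsilon).$$
  By (\ref{eq:factor}), this equals $g$ at $\epsilon=0$.  It belongs to
  the ideal
  $${\mathcal J}(E)\,{\mathcal J}(\bar E)\prod_\alpha(\ell_\alpha,\epsilon)
  ={\mathcal J}(\phi_*\oo_Z).$$
  Any two finite generating sets of this ideal have comparable sums of
  absolute values.  So $|\Lambda_x|\ge c_x\omega$ on
  ${\mathcal U}_x\times[0,1]$, for some $c_x>0$ and some open
  neighborhood ${\mathcal U}_x$ of $x$.  Shrink ${\mathcal U}_x$ so that
  the only real sheets in it are those through $x$.

  Step 2.  (Gluing)  Where $g\ne0$, the quotient $\Lambda_x/g$ is a
  positive multiple of $\prod_\alpha(1+i\epsilon/\ell_\alpha)$.  Let
  $x'\in{\mathcal U}_x$.  The factors with $\ell_\alpha(x')\ne0$ tend to
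  $1$ uniformly near $x'$ as $\epsilon\to0$.  The other factors depend,
  near $x'$, only on the cooriented sheets through $x'$, and not on
  $x$.  So for any finitely many models defined at $x'$, the arguments
  differ by at most $\pi/4$ at points near $x'$ with $g\ne0$, once
  $\epsilon$ is small.

  Combine finitely many models by a smooth partition of unity,
  increasing $J$ to exceed their degrees in $\epsilon$.  The result is
  a function
  $$\Lambda(x,\epsilon)=g(x)+\sum_{j=1}^J\epsilon^j\lambda_j(x),\qquad
  \lambda_j=\sum_\gamma c_{j\gamma}e_{j\gamma},$$
  with smooth complex coefficients $c_{j\gamma}$.  By compactness, and
  the density of $\{g\ne0\}$, there are $c,\epsilon_0>0$ with
  \begin{equation}\label{eq:lower}
    |\Lambda|\ge c\,\omega\quad\mbox{on }S^{n-1}\times[0,\epsilon_0].
  \end{equation}
  At a regular zero $a\in S^{n-1}$, exactly one $\ell_\alpha$ vanishes
  in each model, so $\lambda_1(a)=i\,\partial_\nn g(a)$.  Also
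  $\ip\Lambda=\epsilon\ip\lambda_1+O(\epsilon^2)$.  Hence
  $$\ff(x)=\|x\|^d\,\Lambda\bigl(x/\|x\|,\,e^{-1/\|x\|^2}\bigr),$$
  which is $g$ plus a smooth flat function, has the required
  properties.

  Step 3.  (Polynomial coefficients)  Suppose the coorientation is
  symmetric.  Since $g$ is even, the models and the partition of unity
  can be chosen symmetrically.  Then each $\lambda_j$ is even, and by
  averaging we may take the $c_{j\gamma}$ to be even.  Replace each
  $c_{j\gamma}$ by an even polynomial that differs from it by less than
  $c/2$ on the sphere.  The new function $\Lambda$ satisfies
  (\ref{eq:lower}) with $c/2$ in place of $c$.

  At a regular zero $a$, divide the original inequality
  (\ref{eq:lower}) by $\epsilon$ and let $\epsilon\to0$.  This gives
  $|\lambda_1(a)|\ge c\sum_\gamma|e_{1\gamma}(a)|$, so the replacement
  does not change the sign of $\ip\lambda_1(a)$.  The new $\lambda_j$
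  are restrictions of forms of a common even degree $2m>0$, and we take
  $$\ff(x)=\|x\|^d\,\Lambda\bigl(x/\|x\|,\,\|x\|^{2m}\bigr)
  =g(x)+\sum_{j=1}^J\|x\|^{d+2m(j-1)}\lambda_j(x).$$
  This is a polynomial, because $d$ is even.
\end{proof}

\section{Persistent zeros of maps to the plane}\label{sec:main}

\begin{thm}\label{thm:main}
  For every $n\ge4$ there exist an integer $d$ and a smooth map
  $\ff:\re^n\to\re^2$ with an isolated zero that is $\cc^d$-persistent.
  If $n\ge5$, then $\ff$ can be chosen to be a polynomial map.

  In particular, this zero is locally inessential but has no smooth
  removing homotopy.
\end{thm}
\begin{proof}
  The zero is locally inessential because $\pi_{n-1}(S^1)=0$.  Steps 1
  and 2 construct the data, Steps 3 and 4 are common to all $n$, and
  the last two Steps treat $n\ge5$ and $n=4$.

  Step 1.  (The hypersurface)  Work in the chart $y_0=1$, with
  $y=(y_1,\ldots,y_N)$.  Let $c_0=(0,\ldots,0,5)$, and let $B_1$, $B_2$
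  be the closed balls of radius $2$ about $0$ and $c_0$.  Put
  $$\eta(y)=y_1^4-6y_1^2y_2^2+y_2^4+y_3^4+\cdots+y_N^4.$$
  Then $\eta\ge-\|y\|^4$ on $\re^N$, and $\eta\ge\|y\|^4/N$ where
  $y_1y_2=0$.  Let $Q$ be obtained from
  $$\bigl(\eta(y)+\|y\|^6\bigr)\bigl(\|y-c_0\|^2-1\bigr)$$
  by adding a small, general, real combination of the monomials of
  degrees $5$ through $8$, and homogenizing.  The linear system spanned
  by these polynomials has $y=0$ as its only base point.  So by
  Bertini's Theorem $Z$ is singular only there, and the leading form of
  $Q$ at that point is $24\eta$.  For a small enough perturbation:
  \begin{itemize}
    \item $Q$ is positive on $\pp^N(\re)$ outside the interiors of $B_1$
      and $B_2$;
    \item $Q$ is positive on $B_1\cap\{y_1y_2=0\}$, except at $0$;
    \item $Z(\re)$ has a point $y^*$ near $(0,\ldots,0,4)$ whose
      tangent hyperplane is nearly parallel to $\{y_N=0\}$.
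  \end{itemize}
  Let $Q_s=Q+sy_0^8$, with zero scheme $Z_s$.  For all small $s>0$,
  $Z_s$ is smooth: off $\{y_0=0\}$ by Bertini's Theorem, and on
  $\{y_0=0\}$ because $dQ_s=dQ$ there.  Its real locus lies in
  $B_1\cup B_2$ and misses $B_1\cap\{y_1y_2=0\}$.  Define
  $$\sigma=-1\ \mbox{ on }B_1\cap\{y_1<0,\ y_2<0\},\qquad
  \sigma=1\ \mbox{ elsewhere}.$$
  Then $\sigma$ is locally constant near $Z_s(\re)$, and near
  $Z(\re)\setminus\{0\}$.

  Step 2.  (The map)  By the Weierstrass Approximation Theorem, there
  is a polynomial map $\re^N\to\re^N$ that is $\cc^1$-close to $y$ on
  $B_1$ and to $y-y^*$ on $B_2$.  After a small linear correction, it
  has equal values at $0$ and $y^*$.  Homogenize it in a degree $k>8$,
  with $\phi_0=y_0^k$.  Then perturb it slightly, among real forms with
  equal values at $(1,0)$ and $(1,y^*)$, to a general $\phi$.  This
  $\phi$ has no common zero, and it embeds each of $B_1$, $B_2$ in the
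  chart $\{x_0\ne0\}$.  If $n\ge5$, then $(Q,\phi)$ is ordinary by Lemma
  \ref{lem:general}.

  Let $\Gamma$ be the germ at $0\in B_1$ of the hypersurface that has
  the same image under $\phi$ as the germ of $Z$ at $y^*$.  It is
  smooth, with coordinates $y'=(y_1,\ldots,y_{N-1})$.  The leading form
  of $Q|_\Gamma$ is $24\eta_1$, where $\eta_1$ is a quartic close to
  $\eta(y',0)$.  So $\eta_1$ has no critical point in
  $\co^{N-1}\setminus\{0\}$, it is positive at nonzero real points with
  $y_1y_2=0$, and it has real zeros with each of the four possible
  pairs of signs of $(y_1,y_2)$.

  Step 3.  (No invariant direction)  In Steps 3 and 4, $g$ is the form
  of an ordinary pair whose real locus is mapped into $\{x_0\ne0\}$.
  Suppose $\partial_cg\equiv0$ for some real $c\ne0$.  Since $g$ is
  reduced and its real zero set has dimension $n-1$, there is a regular
  zero $a$ not proportional to $c$.  All the points $a+\tau c$,
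  $\tau\in\re$, are then regular zeros, so they come from the real
  locus.  Its compact image therefore contains a whole real projective
  line, which must meet $\{x_0=0\}$.  This contradiction verifies the
  hypothesis on $g$ in Proposition \ref{prop:rescale}.

  Step 4.  (The direction of opening)  Suppose the smooth real sheets
  are cooriented, and $G$ is a nontrivial deformation of $g$ such that
  \begin{equation}\label{eq:respect}
    G\mbox{ joins }a\mbox{ and }b\implies
    \partial_\nn g(a)\,\partial_\nn g(b)>0.
  \end{equation}
  By Proposition \ref{prop:rigid}, there is a least $j$ with
  $\kappa_j\not\equiv0$ on $D^\circ$.  Let $p$ be a real point of
  $D^\circ$ at which both sheets are real.  Near $p$, write
  $g=U_p\ell_1\ell_2$, where $U_p(p)\ne0$ and $\ell_1$, $\ell_2$ are
  equations of the sheets which increase along their normals.  We claim
  that
  \begin{equation}\label{eq:open}
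    U_p(p)\,\kappa_j(p)\le0.
  \end{equation}
  By homogeneity we may assume $1<\|p\|<2$.  On the real plane $p+\Pi$,
  the Morse Lemma gives
  $$G=U_p(p)\,\xi_1\xi_2+\kappa(p,t),$$
  in coordinates that depend on $t$ and are positive multiples of
  $\ell_1$, $\ell_2$ at $t=0$.  If (\ref{eq:open}) fails, then for small
  $t>0$ the zero set of $G$ contains a branch of a hyperbola in the
  quadrant $\xi_1>0>\xi_2$.  So $G$ joins a point $a$ with
  $\ell_1>0=\ell_2$ to a point $b$ with $\ell_1=0>\ell_2$.  But
  $\partial_\nn g(a)$ has the sign of $U_p(p)$, and $\partial_\nn g(b)$
  has the opposite sign.  This contradicts (\ref{eq:respect}).

  Step 5.  (The polynomial maps, $n\ge5$)  Let $g=g_Q$.  Coorient
  $Z_s(\re)$, and also $Z(\re)\setminus\{0\}$, in the direction in which
  $\sigma Q$ increases.  Transport these coorientations by $\phi$ to
  $\pp^N(\re)$, and lift them symmetrically to the sphere.  Choose small
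  $s_\nu>0$ tending to $0$, and let $\ff^\nu$ be a polynomial map given
  by Proposition \ref{prop:build} for $Q_{s_\nu}$.  The leading form of
  $f_1^\nu$ is $g^\nu=g_{Q_{s_\nu}}$, and $g^\nu\to g$.  We claim that
  some $\ff^\nu$ has a $\cc^d$-persistent zero.

  Let $a$ be a regular zero of $g$ in the shell.  The unique point $z$
  of $Z$ over $[a]$ is not $0$, because $\phi(0)=\phi(y^*)$.  There are
  regular zeros $a^\nu$ of $g^\nu$ tending to $a$.  The points of
  $Z_{s_\nu}$ over them tend to the smooth point $z$, so their normals
  converge to the normal at $a$.  By Proposition \ref{prop:build},
  $\sg_a[\ff^\nu]$ is the sign of $\partial_\nn g(a)$ for large $\nu$.
  So if the claim is false, Proposition \ref{prop:rescale} gives a
  nontrivial deformation satisfying (\ref{eq:respect}), and
  (\ref{eq:open}) holds.

  Multiplying $\kappa_j$ by a large even power of $\Delta$ gives a real
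  form which vanishes on $D\setminus D^\circ$ but not on all of $D$.
  Let $K$ be its pullback to $\Gamma$ by $\phi$.  The complex germ
  $\Gamma\cap Z$ has pure dimension $N-2$, and each point of its image
  has at least two preimages in $Z$.  So the cone over this image lies
  in $D$ and has the same dimension as $D$.  Since $D$ is irreducible,
  $K$ is not divisible by $Q|_\Gamma$.

  The only real points of $Z$ over $\phi(0)$ are $0$ and $y^*$.  So by
  (\ref{eq:factor}), near $y=0$ we have $g\circ\phi=U_0\,Q\,\ell$.  Here
  $\ell$ is an equation of $\Gamma$ that increases along its normal,
  and $U_0$ does not change sign.  At a real point of $\Gamma\cap Z$
  mapped into $D^\circ$, we may take $\ell_1=\sigma Q$ and
  $\ell_2=\ell$, so that $U_p$ has the sign of $\sigma U_0$.  After
  replacing $K$ by $-K$ if necessary, (\ref{eq:open}) gives
  \begin{equation}\label{eq:K}
    \sigma K\ge0\quad\mbox{at the real points of }
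    (\Gamma\cap Z)\setminus\{0\}\mbox{ near }0.
  \end{equation}

  If the leading form of $K$ is divisible by $\eta_1$, we can raise the
  order of $K$ by subtracting a real multiple of $Q|_\Gamma$, without
  affecting (\ref{eq:K}).  By the Krull Intersection Theorem this
  process stops.  So we may assume that the leading form $K_m$, of
  degree $m$, is not divisible by $\eta_1$.  Every real $v\ne0$ with
  $\eta_1(v)=0$ is a nonsingular zero, so it is the tangent vector at
  $0$ of a real curve in $\Gamma\cap Z$.  Hence $K_m(v)\le0$ if
  $v_1,v_2<0$, and $K_m(v)\ge0$ otherwise.

  Now $\eta_1$ is a nonsingular form in $N-1\ge3$ variables, so it is
  irreducible.  Therefore $K_m$ does not vanish on any open piece of
  its real zero set.  Choose a zero $v$ with $v_1>0>v_2$ and
  $K_m(v)\ne0$.  Then $K_m(v)$ and $K_m(-v)$ are both positive, so $m$
  is even.  Choose one with $v_1,v_2>0$ and $K_m(v)\ne0$.  Then
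  $K_m(v)>0>K_m(-v)$, so $m$ is odd.  This contradiction proves the
  claim.

  Step 6.  (The smooth map, $n=4$)  Here $\eta_1$ is a product of four
  distinct real linear forms.  So the real surfaces $\phi(Z\cap B_1)$
  and $\phi(Z\cap B_2)$ cross transversely along arcs on which
  $\sigma=1$ on the first surface, and along arcs on which $\sigma=-1$.
  This remains true for $Z_s$, with a fixed small $s>0$.  It also
  remains true after a small change of $\phi$, which by Lemma
  \ref{lem:general} makes $(Q_s,\phi)$ ordinary.  Let $g=g_{Q_s}$.

  The immersed surface in $S^3$ consists of two copies of $Z_s(\re)$,
  one in $\{x_0>0\}$ and one in $\{x_0<0\}$.  Coorient the first in the
  direction in which $\sigma Q$ increases, and the second in the
  direction in which $Q$ increases.  Let $\ff$ be the smooth map of
  Proposition \ref{prop:build}.  If its zero is not $\cc^d$-persistent,
  then Proposition \ref{prop:rescale}, applied to a constant sequence,
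  gives a nontrivial deformation satisfying (\ref{eq:respect}).

  Let $p$, with $x_0>0$, lie over one of the crossing arcs.  Since $D$
  is the cone over an irreducible curve, we may choose $p\in D^\circ$
  with $\kappa_j(p)\ne0$.  As $g$ is even, $U_{-p}(-p)$ has the sign of
  $\sigma U_p(p)$.  Applying (\ref{eq:open}) at $p$ and at $-p$ gives
  $(-1)^{d-j}=\sigma$.  This is impossible, because both values of
  $\sigma$ occur.
\end{proof}

\begin{rem}
  The pattern of three plus signs and one minus sign is the classical
  obstruction to separating semialgebraic sets by a polynomial, due to
  Mostowski and Br\"ocker (see \cite{most}, \cite{aab}).  In Step 6 it
  occurs at the vertex of the cone $D$, and is realized by a flat
  function.  In Step 5 it occurs only in the limit $s=0$.  This is why
  each $\ff^\nu$ can be a polynomial.  The argument does not say how
  small $s$ must be, and no attempt has been made to minimize $d$.
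\end{rem}

\section{Polynomial examples in other dimensions}\label{sec:examples}

For $q\ge3$, two explicit examples cover the dimensions that cannot be
reached from Theorem \ref{thm:main} by adding variables.

\begin{lem}\label{lem:susp}
  Let $r\ge1$.  If $\ff:\re^n\to\re^q$ has a locally inessential,
  $\cc^r$-persistent zero, then so does the map
  $(x,y)\mapsto(\ff(x),y)$ from $\re^{n+1}$ to $\re^{q+1}$.
\end{lem}
\begin{proof}
  The new homotopy class is the suspension of the old one, so it is
  zero.  For a $\cc^r$-small perturbation of the new map, the last
  component vanishes on the graph of a $\cc^r$-small function of $x$,
  defined on a fixed ball.  The restriction of the other components to
  this graph is $\cc^r$-close to $\ff$, so it has a zero.
\end{proof}

\begin{example}\label{ex:43}
  For $n=4$, $q=3$, use coordinates $(x,z)\in\re^3\times\re$, and put
  \begin{align*}
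    b(x)&=x_1^2+x_2^2-x_3^2,\\
    c(x)&=5x_3^2(x_1^2+x_2^2)-\|x\|^4,\\
    \psi(x,z)&=(x_1+ix_2x_3)(b(x)+ix_3z).
  \end{align*}
  The map $\ff=(z^2-c,\psi):\re^4\to\re\times\co$ has a locally
  inessential, $\cc^2$-persistent zero.

  If $x\ne0$ and $c(x)\ge0$, then $x_3\ne0$ and $(x_1,x_2)\ne0$.  Also
  $c=x_3^4$ where $b=0$.  It follows that $\ff$ vanishes only at the
  origin.  It is invariant under the orientation reversing map
  $(x_1,x_2,x_3,z)\mapsto(x_1,-x_2,-x_3,-z)$.  So its class in
  $\pi_3(S^2)\cong{\mathbb Z}$ equals its own negative, and is zero.

  Suppose $(\tilde f_1,\tilde\psi)$ is nonvanishing and $\cc^2$-close to
  $\ff$ on a cylinder $\overline B^3(r)\times[-R,R]$, where $r$ is small
  enough that $c<R^2$.  Then $\tilde f_1$ is strictly convex in $z$ and
  positive at $z=\pm R$.  Let $\tilde c(x)=-\min_z\tilde f_1(x,z)$.
  Where $\tilde c\ge0$, the function $\tilde f_1$ has zeros
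  $z_-(x)\le z_+(x)$, which are continuous and coincide where
  $\tilde c=0$.  Put $\psi_\pm=\tilde\psi(x,z_\pm)$.  The quotient
  $\psi_+/\psi_-$, extended by $1$ where $\tilde c<0$, is continuous and
  nonvanishing on the ball.  Let $\theta$ be its continuous argument,
  with $\theta(r,0,0)=0$.  Then
  $$\Phi=\bigl(\theta-\pi,\ \max(\tilde c,0)\,\psi_+\bigr):
  \overline B^3(r)\to\re\times\co$$
  has no zero, because $\theta\in2\pi{\mathbb Z}$ where $\tilde c\le0$.

  On the boundary sphere, $\Phi$ is uniformly close to the map $\Phi_0$
  constructed in the same way from $\ff$.  For that map,
  $\theta=2\arg(b+ix_3\sqrt{\max(c,0)})$.  It goes from $-2\pi$ at the
  south pole to $2\pi$ at the north pole, and equals $\pi$ only on the
  circle $\{b=0,\ x_3>0\}$.  On this circle $\psi_+$ has winding number
  $1$.  So $\Phi_0$ has degree $\pm1$, contradicting the existence of
  $\Phi$.
\end{example}

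\begin{example}\label{ex:53}
  For $n=5$, $q=3$, let $H:\co^2\to\re^3$ be the Hopf map
  $H(w)=(2w_1\bar w_2,|w_1|^2-|w_2|^2)$, and consider $\ff(H(w),z)$,
  with $\ff$ from Example \ref{ex:43}.  Its zero is isolated.  It is
  locally inessential, because $\ff$ is null-homotopic on
  $\re^4\setminus\{0\}$.  By the same construction, a nonvanishing
  $\cc^2$ approximation would give a nonvanishing map on a ball in
  $\co^2$ with boundary values close to $\Phi_0\circ H$.  These
  represent a generator of $\pi_3(S^2)$, so the zero is
  $\cc^2$-persistent.
\end{example}

\begin{rem}
  These Examples were suggested by the fact that spaces of real
  polynomials of fixed degree with no common real root approximate loop
  spaces only in a range of dimensions (see \cite{mostovoy}).
\end{rem}

\begin{cor}\label{cor:class}
  Let $n\ne q$ and $(n,q)\ne(4,2)$.  The following are equivalent:
  \begin{enumerate}[\rm (i)]
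    \item Every locally inessential zero of a real analytic map
      $\re^n\to\re^q$ has a real analytic removing homotopy;
    \item Every locally inessential zero of a polynomial map
      $\re^n\to\re^q$ has a polynomial removing homotopy;
    \item Every locally inessential zero of a polynomial map
      $\re^n\to\re^q$ has a smooth removing homotopy;
    \item $q=1$, or $n<q$, or $(n,q)=(3,2)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Each of (i) and (ii) implies (iii).  If (iv) fails, then either
  $q\ge2$ and $n-q\ge3$, or $q\ge3$ and $n-q\in\{1,2\}$.  Then (iii)
  fails, by Lemma \ref{lem:susp} applied to Theorem \ref{thm:main} in
  the first case, and to Examples \ref{ex:43} and \ref{ex:53} in the
  second.

  Assuming (iv), we remove the zero by adding a polynomial, which
  proves (i) and (ii).  For $(3,2)$ this is Theorem \ref{thm:three}.  If
  $q=1$, then $\ff$ has a constant sign on a punctured ball, and one of
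  $\ff\pm t^2$ is a removing homotopy.  If $n<q$, consider, for small
  $R$, the set
  $$\{(\|x\|,\ \ff(x)/\|\ff(x)\|):0<\|x\|\le R\}\subseteq\re\times S^{q-1}.$$
  It is bounded and subanalytic, of dimension at most $n$.  So its
  frontier has dimension less than $n\le q-1$, and misses some point
  $(0,v)$ with $v\in S^{q-1}$.  Then $\ff-t^2v$ is a removing homotopy
  on a smaller ball.
\end{proof}

Two cases of the problem for maps to the plane are left open by
Theorems \ref{thm:three} and \ref{thm:main}.

\begin{question}
  Does every isolated zero of a real analytic map $\re^4\to\re^2$ have
  a real analytic removing homotopy?  Does every isolated zero of a
  smooth map $\re^3\to\re^2$ have a smooth removing homotopy, without
  the assumption (\ref{eq:loj})?
\end{question}

\end{document}
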